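\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\WM}[1]{({\rm WM}_{#1})}
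\newcommand{\wBE}[1]{({\rm wBE}(#1))}
\newcommand{\LB}{({\rm LB})}
\newcommand{\SG}{({\rm SG}_{d_f,d_w})}
\newcommand{\CF}{({\rm CF}_{d_w})}
\newcommand{\CS}{({\rm CS}_{d_w})}

\title{Optimal weak monotonicity from weak Bakry--\'Emery estimates on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the best weak monotonicity exponent for heat kernel functionals that follows from a weak Bakry--\'Emery estimate on an arbitrary weighted graph, for every $1\le p<\infty$ and all H\"older and walk exponents. In particular, the weak monotonicity theorem of Alonso Ruiz, Baudoin and Chen needs no further hypothesis when the walk exponent is two. For larger walk exponents, its sub-Gaussian bounds can be replaced by a weak confinement condition on the walk, and neither the resulting exponent nor the scale of confinement can be improved. For $1\le p\le2$, we also decide for which exponents a comparison with scale one implies weak monotonicity.
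\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the passage from H\"older regularity of a Markov semigroup to a comparison of its heat kernel functionals at two different times. Comparisons of this kind supply the pseudo-Poincar\'e inequalities on which the method of Bakry, Coulhon, Ledoux and Saloff-Coste~\cite{BCLS} rests. They are basic to the theory of heat semigroup Besov classes~\cite{BesovI}, where they were connected with weak Bakry--\'Emery estimates on sub-Gaussian spaces in~\cite{BesovIII}.

\medskip

In those works the smaller of the two scales is infinitesimal. Uniform comparisons between two arbitrary scales are more recent. Baudoin, Pinamonti and Yang~\cite{BPY} obtain one for Korevaar--Schoen functionals from volume doubling, a Poincar\'e inequality and a capacity bound for a $p$-energy. On graphs, Alonso Ruiz, Baudoin and Chen~\cite{ABC} obtain one from a weak Bakry--\'Emery estimate, a diagonal lower bound and two-sided sub-Gaussian heat kernel estimates. Their comparison with scale one, however, uses the weak Bakry--\'Emery estimate only. Our aim is to find exactly what this estimate implies for two scales.

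\subsection*{The discrete setting}

We follow the conventions of~\cite{ABC}. A weighted graph is a connected, locally finite graph on a vertex set $V$, with conductances $c_{xy}=c_{yx}\ge0$ that are positive, for $x\ne y$, exactly on the edges. Loops are allowed. The measure is $m(x)=\sum_yc_{xy}$, and $d$ is the graph distance. The walk $(X_n)$ has transition probabilities $\pi(x,y)=c_{xy}/m(x)$, $n$-step probabilities $\pi_n$, and Markov operator $P$. Put
\[
 Df(x,y):=f(x)-f(y),\qquad \nu_n(x,y):=m(x)\pi_n(x,y),\qquad
 \cN_{p,n}(f):=\|Df\|_{L^p(\nu_n)},
\]
and $\|\nabla_pf\|_p:=\cN_{p,1}(f)$. For $1\le p<\infty$ and $\alpha\ge0$, \emph{weak monotonicity} $\WM{p,\alpha}$ is the estimate
\begin{equation}\label{eq:WM}
 \cN_{p,r}(f)\le C(r/s)^\alpha\,\cN_{p,s}(f),\qquad f\in\ell^p(V,m),
\end{equation}
for all integers $r\ge s\ge1$. Its special case $s=1$ is \emph{property} $\mathrm P(p,\alpha)$.

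Throughout, $d_w\ge2$, $0<\kappa<d_w$ and $\theta:=\kappa/d_w$. The \emph{weak Bakry--\'Emery condition} $\wBE\kappa$ asks that
\begin{equation}\label{eq:wBE}
 |P^ng(x)-P^ng(y)|\le C\min\left\{1,\left(\frac{d(x,y)}{n^{1/d_w}}\right)^\kappa\right\}\|g\|_\infty
\end{equation}
for all bounded $g$, all $n\ge1$ and all $x,y\in V$. The exponent attached to it is
\[
 \beta_p(\kappa):=\frac1p+\left(1-\frac2p\right)\frac\kappa{d_w}.
\]
We write $\LB$ for $\inf_x\pi(x,x)>0$, and speak of \emph{controlled weights} if $\pi(x,y)$ is bounded below for $d(x,y)\le1$. The two-sided sub-Gaussian estimates $\SG$ are those of~\cite[Definition~3.6]{ABC}.

With this notation, \cite[Theorem~2]{ABC} states, for $1\le p\le2$, that
\begin{equation}\label{eq:ABC}
\begin{aligned}
 \wBE\kappa&\ \Longrightarrow\ \mathrm P(p,\beta_p(\kappa)),\\
 \wBE\kappa+\LB+\SG&\ \Longrightarrow\ \WM{p,\beta_p(\kappa)}.
\end{aligned}
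\end{equation}
The hypotheses of the second line force all balls of radius $R$ to have mass comparable to $R^{d_f}$. Under $\LB$ alone, \cite[Theorem~1]{ABC} gives the universal exponent $\max\{1/p,1/2\}$.

\subsection*{Assumptions and main results}

Neither of the two conditions below involves the volume of balls. The \emph{confinement condition} $\CF$ holds if there are $A,\delta>0$ such that
\begin{equation}\label{eq:CF}
 \mathbb P^x\bigl(d(x,X_n)\le An^{1/d_w}\bigr)\ge\delta,\qquad x\in V,\quad n\ge1.
\end{equation}
It follows from $\SG$, and also from any moment bound $\mathbb E^xd(x,X_n)^q\le Cn^{q/d_w}$ with $q>0$. In turn it implies a \emph{cutoff condition} $\CS$, stated in Definition~\ref{def:CS}, which holds on every graph when $d_w=2$.

\begin{mainthm}\label{thm:main}
Assume $\wBE\kappa$ and at least one of the following:
\[
 {\rm(a)}\ d_w=2;\qquad {\rm(b)}\ \kappa\ge d_w/2;\qquad
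 {\rm(c)}\ \CF;\qquad {\rm(d)}\ \CS.
\]
Then $\WM{p,\beta_p(\kappa)}$ holds for every $1\le p\le2$.
\end{mainthm}

Case (c) contains the second line of~\eqref{eq:ABC}. In cases (a) and (b), both $\LB$ and $\SG$ are simply deleted. The next theorem shows that, for $p<2$, these are the only parameters for which they can be deleted, and it gives the optimal conclusion in every case.

\begin{mainthm}\label{thm:optimal}
For $1\le p<\infty$, $d_w\ge2$ and $0<\kappa<d_w$, set
\[
 \alpha_*:=\begin{cases}
 0,&\kappa>d_w/2,\\
 1/2,&\kappa=d_w/2,\\
 \max\{\beta_p(\kappa),1/2\},&\kappa<d_w/2,\quad d_w=2,\\
 \max\{1/p,1/2\},&\kappa<d_w/2,\quad d_w>2.
 \end{cases}
\]
Let $\alpha\ge0$. Every weighted graph satisfying $\wBE\kappa$ satisfies $\WM{p,\alpha}$ if and only if $\alpha\ge\alpha_*$. The same is true in the class of graphs with controlled weights.
\end{mainthm}

In the last case, $\wBE\kappa$ alone gives nothing beyond the universal exponent. Confinement restores the exponent $\beta_p(\kappa)$, and this is sharp in two senses.

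\begin{mainthm}\label{thm:sharp}
Let $d_w>2$ and $0<\kappa\le1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $1\le p\le2$ and $0\le\alpha<\beta_p(\kappa)$, there is a graph satisfying $\LB$, $\wBE\kappa$ and $\CF$ on which $\mathrm P(p,\alpha)$ fails.
\item Let $1\le\omega(n)\to\infty$. There is a graph satisfying $\LB$, $\wBE\kappa$ and
\begin{equation}\label{eq:slack}
 \mathbb P^x\bigl(d(x,X_n)\le A\,\omega(n)\,n^{1/d_w}\bigr)\ge\tfrac12,
 \qquad x\in V,\quad n\ge1,
\end{equation}
on which $\WM{p,\alpha}$ fails for all $1\le p<\infty$ and $\alpha<1/p$.
\end{enumerate}
\end{mainthm}

The range $\kappa>1$ is degenerate under confinement; see Remark~\ref{rem:degenerate}. The optimality in Theorems~\ref{thm:optimal} and~\ref{thm:sharp} refers to classes of graphs. It does not identify the critical exponents of a given graph, such as the Sierpi\'nski carpet.

Finally, \cite{ABC} leaves aside the question whether $\mathrm P(p,\alpha)$ implies $\WM{p,\alpha}$. We answer it for $p\le2$.

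\begin{mainthm}\label{thm:PWM}
Let $1\le p\le2$ and $\alpha\ge0$. Property $\mathrm P(p,\alpha)$ implies $\WM{p,\alpha}$ on every graph satisfying $\LB$ if and only if $\alpha\le1/2$ or $\alpha\ge1/p$.
\end{mainthm}

As an application, the heat kernel weak monotonicity proved in~\cite[Theorem~8.1]{ABC} for groups of polynomial growth extends to all groups with a diffusive random walk (Corollary~\ref{cor:Cayley}).

\medskip

The proof of the second line of~\eqref{eq:ABC} interpolates an operator acting on functions of two vertices, and then removes a weight by a pointwise comparison of heat kernels. No such comparison is available here. Instead, we show that the energy density of a resolvent of a bounded function is bounded, as a quadratic form, by the Dirichlet form. This gives the nonlinear estimate
\[
 \int|DF|^2\,d\nu_r\le C\,\frac rs\int\min\bigl\{|DF|^2,(s/r)^\theta|DF|\bigr\}\,d\nu_s,
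 \qquad 0\le F\le1,
\]
from which the $L^p$ estimates follow by integration.

\subsection*{Organization of the paper}

Section~\ref{sec:graphs} contains time comparisons and the construction of cutoff functions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:P} deals with exponents $\alpha\le1/2$. Section~\ref{sec:examples} presents the examples and completes the proofs of Theorems~\ref{thm:optimal}--\ref{thm:sharp}.

\medskip

Constants $c,C>0$ may depend on $p$ and on the data in the hypotheses, but never on functions or scales. The symbol $\simeq$ denotes a two-sided bound with such constants.

\section{Weighted graphs and cutoff functions}\label{sec:graphs}

This section gathers the tools that replace the heat kernel estimates. Let $L=I-P$, $\cE(f,g)=\frac12\int Df\,Dg\,d\nu_1$ and $\cE(f)=\cE(f,f)$. Thus $\cE(f,g)=\langle f,Lg\rangle$ on $\ell^2=\ell^2(V,m)$.

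\subsection{Comparison of times}

The inequalities of Jensen and Minkowski give
\begin{equation}\label{eq:basic}
 \|f-P^nf\|_p\le\cN_{p,n}(f)\le2\|f\|_p,\qquad
 \cN_{p,n+k}(f)\le\cN_{p,n}(f)+\cN_{p,k}(f).
\end{equation}
In particular, it suffices to check~\eqref{eq:WM} for finitely supported $f$. The quantity $\cN_{p,n}(\1_A)^p$ does not depend on $p$, and the coarea formula reads
\begin{equation}\label{eq:coarea}
 \cN_{1,n}(f)=\int_0^\infty\bigl(\cN_{1,n}(\1_{\{f>t\}})+\cN_{1,n}(\1_{\{f<-t\}})\bigr)\,dt.
\end{equation}

For $t>0$, the resolvent
\begin{equation}\label{eq:resolvent}
 U_t:=(I+tL)^{-1}=\frac1{1+t}\sum_{k\ge0}\Bigl(\frac t{1+t}\Bigr)^kP^k
\end{equation}
is a symmetric Markov operator. If $f$ is the sum of an $\ell^2$ function and a constant, put
\begin{equation}\label{eq:Q}
 \cQ_t(f):=\|f-U_tf\|_2^2+t\,\cE(U_tf)
 =\min_{w:\;f-w\in\ell^2}\bigl(\|f-w\|_2^2+t\,\cE(w)\bigr).
\end{equation}
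The variational formula shows that $\cQ_t(\Phi\circ f)\le\cQ_t(f)$ for every $1$-Lipschitz $\Phi$. For $f\in\ell^2$, one also has $\cQ_t(f)=\langle f,f-U_tf\rangle$.

\begin{lemma}\label{lem:times}
Assume $\LB$ or $\wBE\kappa$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cN_{p,n}(f)\le C\cN_{p,s}(f)$ for $1\le p<\infty$, $f\in\ell^p$ and $1\le n\le s$;
\item $\cN_{2,n}(f)^2\simeq\cQ_n(f)$ for $f\in\ell^2+\R$ and $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $k\ge0$ with $\|LP^k\|_{\infty\to\infty}<2$. Under $\LB$ take $k=0$; under $\wBE\kappa$ this norm is at most $Ck^{-\theta}$. By symmetry and interpolation, the same bound holds on each $\ell^p$. Hence $2I-(-P)^k(I-P)$ is invertible on $\ell^p$. This polynomial in $P$ is divisible by $I+P$, so $I+P$ is invertible on $\ell^p$.

In particular, the $\ell^2$ spectrum of $P$ lies in some interval $[-1+\varepsilon,1]$. On this interval $1-\lambda^n\simeq n(1-\lambda)/(1+n(1-\lambda))$. Since $\cN_{2,n}(f)^2=2\langle f,f-P^nf\rangle$ for $f\in\ell^2$, and both sides of (ii) ignore constants, (ii) follows.

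For (i), the proof of~\cite[Lemma~4.2]{ABC} shows on every graph that
\begin{equation}\label{eq:even}
 \cN_{p,2j}(f)\le2\cN_{p,s}(f),\qquad 1\le j\le s.
\end{equation}
This is the triangle inequality for the endpoints of three conditionally independent walks, of lengths $j$, $j$ and $s-j$, with a common starting point distributed according to $m$. Next, Jensen's inequality bounds the $L^p(\nu_1)$ norm of $f(y)-Pf(x)$ by $\cN_{p,2}(f)$. Therefore
\[
 \cN_{p,1}(f)\le\cN_{p,2}(f)+\|(I+P)^{-1}(f-P^2f)\|_p\le C\cN_{p,2}(f)\le 2C\cN_{p,s}(f).
\]
The remaining odd times follow from~\eqref{eq:even} and subadditivity.
\end{proof}

\begin{corollary}\label{cor:universal}
Under $\LB$ or $\wBE\kappa$, property $\WM{p,\max\{1/p,1/2\}}$ holds for every $1\le p<\infty$.
\end{corollary}

\begin{proof}
On every weighted graph, $\cN_{p,ns}(f)\le C_pn^{\max\{1/p,1/2\}}\cN_{p,s}(f)$ for all integers $n,s\ge1$. This is~\cite[Proposition~4.1 and Lemma~4.3]{ABC}, based for $p>2$ on~\cite{NPSS}. Take $n=\lceil r/s\rceil$ and use Lemma~\ref{lem:times}(i).
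\end{proof}

\subsection{Cutoff functions}

For bounded $v$ and $\varphi\in\ell^2$, write
\[
 \Gamma_v(\varphi):=\sum_{x,y\in V}c_{xy}\,\varphi(x)^2\,|v(x)-v(y)|^2.
\]
The following is a global variant of the cutoff Sobolev inequalities of Barlow--Bass~\cite{BarlowBass} and Andres--Barlow~\cite{AndresBarlow}.

\begin{definition}\label{def:CS}
Condition $\CS$ holds if there is $C>0$ with the following property. For every nonempty $S\subset V$ and $R\ge1$, there is $\chi\colon V\to[0,1]$, equal to $1$ on $S$ and to $0$ on $\{d(\cdot,S)\ge R\}$, such that
\[
 \Gamma_\chi(\varphi)\le C\bigl(\cE(\varphi)+R^{-d_w}\|\varphi\|_2^2\bigr),\qquad\varphi\in\ell^2.
\]
\end{definition}

We shall use a standard Caccioppoli inequality twice.

\begin{lemma}\label{lem:Caccioppoli}
For bounded $v$ and $\psi\in\ell^2$,
\[
 \Gamma_v(\psi)\le8\|v\|_\infty^2\,\cE(\psi)+4\|v\|_\infty\langle\psi^2,|Lv|\rangle.
\]
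\end{lemma}

\begin{proof}
Since $\sum_y\pi(x,y)|v(x)-v(y)|^2=2v(x)Lv(x)-L(v^2)(x)$, we have
\[
 \Gamma_v(\psi)=2\langle\psi^2,vLv\rangle-\cE(\psi^2,v^2),
\]
with absolutely convergent sums. By symmetry and the Cauchy--Schwarz inequality,
\[
 |\cE(\psi^2,v^2)|\le2\|v\|_\infty\sum_{x,y}c_{xy}|\psi(x)|\,|D\psi|\,|Dv|
 \le\tfrac12\Gamma_v(\psi)+4\|v\|_\infty^2\cE(\psi).
\]
Absorbing $\frac12\Gamma_v(\psi)$ gives the claim.
\end{proof}

Building cutoffs from functions with small Laplacian, as we do next, is an idea used in~\cite{AndresBarlow}.

\begin{proposition}\label{prop:CS}
Every weighted graph satisfies $({\rm CS}_2)$. For every $d_w\ge2$,
\[
 \SG\Longrightarrow\CF\Longrightarrow\CS.
\]
\end{proposition}

\begin{proof}
For $({\rm CS}_2)$, take $\chi=(1-d(\cdot,S)/R)_+$. Under $\SG$, summing the lower heat kernel bound shows that balls of radius $R\ge1$ have mass at most $CR^{d_f}$. Summing the upper bound over annuli then gives~\eqref{eq:CF} with $\delta=1/2$. Both steps are carried out in the proof of~\cite[Proposition~3.7]{ABC}, and neither uses $\LB$.

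Assume $\CF$. Fix $x$ and $n$, put $\rho=\lceil An^{1/d_w}\rceil$, and let $T_j$ be the first time at which $d(x,X_k)=3j\rho$. The strong Markov property gives
\[
 \delta\,\mathbb P^x(T_j\le n)\le\mathbb P^x\bigl(|d(x,X_n)-3j\rho|\le\rho\bigr).
\]
The events on the right are disjoint, and $T_j$ increases with $j$. Thus $\mathbb P^x(T_j\le n)\le1/(\delta j)$. Taking $j=\lceil4/\delta\rceil$, we obtain a constant $A'$ such that
\begin{equation}\label{eq:maximal}
 \mathbb P^x\Bigl(\max_{k\le n}d(x,X_k)\ge A'n^{1/d_w}\Bigr)\le\frac14.
\end{equation}

If $R<2A'$, the function $\chi=\1_S$ will do. Otherwise set
\[
 n=\bigl\lfloor(R/(2A'))^{d_w}\bigr\rfloor,\qquad
 g=\frac1n\sum_{k=0}^{n-1}P^k\1_{\{d(\cdot,S)\le R/2\}}.
\]
Then $0\le g\le1$ and $|Lg|\le1/n$. By~\eqref{eq:maximal}, $g\ge3/4$ on $S$ and $g\le1/4$ on $\{d(\cdot,S)\ge R\}$. The function $\chi=(2g-\frac12)_+\wedge1$ has the prescribed values and satisfies $\Gamma_\chi\le4\Gamma_g$. Lemma~\ref{lem:Caccioppoli}, with $v=g$, finishes the proof.
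\end{proof}

\section{Weak monotonicity without heat kernel bounds}\label{sec:main}

In this section we assume $\wBE\kappa$ and prove Theorem~\ref{thm:main}. By Proposition~\ref{prop:CS}, only cases (b) and (d) need to be considered.

\subsection{Regularity of the resolvent}

\begin{definition}\label{def:regular}
Let $\eta>0$ and $s\ge1$. A bounded function $u$ is \emph{$(\eta,s)$-regular} if $|Du|\le\eta$ on all edges, $|Lu|\le\eta/s$, and
\begin{equation}\label{eq:form}
 \Gamma_u(\varphi)\le\eta^2\bigl(\cE(\varphi)+s^{-1}\|\varphi\|_2^2\bigr),\qquad\varphi\in\ell^2.
\end{equation}
\end{definition}

The constant in Lemma~\ref{lem:Caccioppoli} involves the supremum of the function. The next lemma replaces it by the local oscillation. We localize along level sets rather than balls, so that no doubling property is needed.

\begin{lemma}\label{lem:localization}
Assume $\CS$, and let $\eta>0$ and $s\ge1$. Let $u$ be bounded, with $|Lu|\le\eta/s$ and
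\[
 |u(x)-u(y)|\le\eta\qquad\text{whenever }d(x,y)\le s^{1/d_w}.
\]
Then $u$ is $(C\eta,s)$-regular, where $C$ depends only on the constant in $\CS$.
\end{lemma}

\begin{proof}
Only~\eqref{eq:form} needs proof. The five sets
\[
 S_i:=\{x:u(x)/\eta\in[i,i+1)+5\Z\},\qquad 0\le i\le4,
\]
partition $V$. Fix $i$ with $S_i\ne\varnothing$, and let $\chi$ be a cutoff for $S_i$ with $R=s^{1/d_w}$. Let $v(x)\in[-2\eta,3\eta)$ be the representative of $u(x)-i\eta$ modulo $5\eta$.

If $\chi(x)\ne0$, then $d(x,S_i)<R$, so $v(x)\in[-\eta,2\eta)$. For every neighbour $y$ of such an $x$, the number $v(x)+u(y)-u(x)$ lies in $[-2\eta,3\eta)$, and hence equals $v(y)$. Thus $Dv(x,y)=Du(x,y)$ and $Lv(x)=Lu(x)$. Lemma~\ref{lem:Caccioppoli} with $\psi=\varphi\chi$ now gives
\[
 \Gamma_u(\varphi\1_{S_i})\le\Gamma_v(\varphi\chi)
 \le72\eta^2\cE(\varphi\chi)+12\eta^2s^{-1}\|\varphi\|_2^2.
\]
Moreover,
\[
 \cE(\varphi\chi)\le2\cE(\varphi)+\Gamma_\chi(\varphi)\le C\bigl(\cE(\varphi)+s^{-1}\|\varphi\|_2^2\bigr).
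\]
It remains to sum over $i$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Assume $\kappa\ge d_w/2$ or $\CS$. There is $C_0$ such that $U_rF$ is $(C_0(s/r)^\theta,s)$-regular whenever $0\le F\le1$ and $r\ge s\ge1$.
\end{lemma}

\begin{proof}
Let $u=U_rF$. Since $rLu=F-u$ and $\theta<1$, we have $|Lu|\le1/r\le(s/r)^\theta/s$. For $x\ne y$, split the series~\eqref{eq:resolvent} at $k=r$ and use~\eqref{eq:wBE}:
\begin{equation}\label{eq:resolvent-Holder}
 |u(x)-u(y)|\le\frac1r+Cd(x,y)^\kappa\Bigl(\frac1r\sum_{1\le k\le r}k^{-\theta}+r^{-\theta}\Bigr)
 \le Cd(x,y)^\kappa r^{-\theta}.
\end{equation}
Under $\CS$, the result follows from Lemma~\ref{lem:localization}. If $\theta\ge1/2$, then~\eqref{eq:resolvent-Holder} on edges gives directly
\[
 \Gamma_u(\varphi)\le Cr^{-2\theta}\|\varphi\|_2^2\le C(s/r)^{2\theta}s^{-1}\|\varphi\|_2^2.\qedhere
\]
\end{proof}

\subsection{A nonlinear two-scale estimate}

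On $[-1,2]$, consider the $1$-Lipschitz functions
\[
 \sigma(a):=a_+\wedge1,\qquad\zeta(a):=\min\{a+1,2-a\}.
\]
For $a,b\in[-1,2]$ they satisfy
\begin{align}
 |\sigma(a)-\sigma(b)|&\le|a-b|^2+|a-b|\,\zeta(a),\label{eq:sigma1}\\
 |\sigma(a)-\sigma(b)|&\le|a-b|^2+|a-b|\,\1_{(-1,2)}(a).\label{eq:sigma2}
\end{align}
Indeed, if $\sigma(a)\ne\sigma(b)$, the segment from $a$ to $b$ meets $[0,1]$, where $\zeta\ge1$. Hence $|a-b|+\zeta(a)\ge1$, which proves~\eqref{eq:sigma1}. Inequality~\eqref{eq:sigma2} coincides with~\eqref{eq:sigma1} if $a\in\{-1,2\}$, and is trivial otherwise.

\begin{proposition}\label{prop:key}
Let $r\ge s\ge1$ be integers and let $F\ge0$ be finitely supported. If $u=U_rF$ is $(\eta,s)$-regular, then
\begin{equation}\label{eq:key}
 \cN_{2,r}(F)^2\le C\,\frac rs\int\min\bigl\{|DF|^2,\eta|DF|\bigr\}\,d\nu_s,
\end{equation}
with $C$ independent of $\eta$.
\end{proposition}

\begin{proof}
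\emph{Step 1: slicing at height $\eta$.}
For integers $k\ge0$, set
\[
 F_k:=\min\bigl\{2,\max\{-1,F/\eta-k\}\bigr\},\qquad w_k:=U_sF_k.
\]
These functions take values in $[-1,2]$. Each $F_k$ is constant outside a finite set, and $F_k\equiv-1$ for large $k$, so all sums over $k$ below are finite. Moreover, $F=\eta\sum_k\sigma(F_k)$. Put
\[
 \Lambda:=\frac{\cQ_r(F)}r,\qquad \Sigma:=\frac{\eta^2}s\sum_k\cQ_s(F_k).
\]
We have $\sum_k|DF_k|\le3|DF|/\eta$ and $|DF_k|\le\min\{3,|DF|/\eta\}$. Lemma~\ref{lem:times}(ii) therefore gives
\[
 \Sigma\le\frac Cs\int\min\bigl\{|DF|^2,\eta|DF|\bigr\}\,d\nu_s,
\]
and shows that it is enough to prove $\Lambda\le C\Sigma$.

Since $F-u=rLu$, the formulas for $\cQ_r$ yield
\begin{equation}\label{eq:Lambda}
 \Lambda=\langle F,Lu\rangle=r\|Lu\|_2^2+\cE(u).
\end{equation}
The function $\sigma(F_k)$ is finitely supported and $F_k-w_k\in\ell^2$, so $\sigma(w_k)\in\ell^2$. Hence $\Lambda=\Lambda_1+\Lambda_2$, where
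\[
 \Lambda_1:=\eta\sum_k\langle\sigma(F_k)-\sigma(w_k),Lu\rangle,\qquad
 \Lambda_2:=\eta\sum_k\cE(\sigma(w_k),u).
\]
We also record that, by~\eqref{eq:Q},
\begin{equation}\label{eq:Sigma}
 \eta^2\sum_k\|F_k-w_k\|_2^2\le s\Sigma,\qquad \eta^2\sum_k\cE(w_k)\le\Sigma.
\end{equation}

\emph{Step 2: the term $\Lambda_1$.}
Apply~\eqref{eq:sigma2} with $a=F_k(x)$ and $b=w_k(x)$. For the quadratic part, use $|Lu|\le\eta/s$. For the linear part, use the Cauchy--Schwarz inequality in $(k,x)$, noting that each vertex lies in at most three of the sets $\{-1<F_k<2\}$. By~\eqref{eq:Sigma}, \eqref{eq:Lambda} and $s\le r$,
\begin{equation}\label{eq:Lambda1}
 |\Lambda_1|\le\Sigma+\sqrt{3s\Sigma}\,\|Lu\|_2\le\Sigma+\sqrt{3\Sigma\Lambda}.
\end{equation}

\emph{Step 3: the term $\Lambda_2$.}
Apply~\eqref{eq:sigma1} with $a=w_k(x)$ and $b=w_k(y)$. Since $|Du|\le\eta$ on edges,
\[
 |\cE(\sigma(w_k),u)|\le\eta\,\cE(w_k)+\cE(w_k)^{1/2}\,\Gamma_u(\zeta(w_k))^{1/2}.
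\]
Summing over $k$ and using~\eqref{eq:Sigma}, we get
\begin{equation}\label{eq:Lambda2}
 |\Lambda_2|\le\Sigma+\Sigma^{1/2}\Bigl(\sum_k\Gamma_u(\zeta(w_k))\Bigr)^{1/2}.
\end{equation}
Write $\zeta(w_k)=h_k+\varphi_k$ with $h_k:=U_s(\zeta(F_k))$. At each vertex, at most three of the numbers $\zeta(F_k)$ are nonzero, and they are at most $3/2$. Jensen's inequality gives $\sum_kh_k^2\le7$, whence
\[
 \sum_k\Gamma_u(h_k)\le14\,\cE(u)\le14\Lambda.
\]
On the other hand, $\cQ_s(\zeta(F_k))\le\cQ_s(F_k)$ implies
\begin{align*}
 \|\varphi_k\|_2&\le\|w_k-F_k\|_2+\|\zeta(F_k)-h_k\|_2\le2\cQ_s(F_k)^{1/2},\\
 \cE(\varphi_k)^{1/2}&\le\cE(w_k)^{1/2}+\cE(h_k)^{1/2}\le2s^{-1/2}\cQ_s(F_k)^{1/2}.
\end{align*}
By~\eqref{eq:form}, $\sum_k\Gamma_u(\varphi_k)\le8\Sigma$. Thus the sum in~\eqref{eq:Lambda2} is at most $28\Lambda+16\Sigma$.

Together with~\eqref{eq:Lambda1}, this gives $\Lambda\le C(\Sigma+\sqrt{\Sigma\Lambda})$. Since $\Lambda$ is finite, $\Lambda\le C\Sigma$.
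\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix integers $r\ge s\ge1$ and put $\eta=C_0(s/r)^\theta$. By Lemma~\ref{lem:resolvent}, estimate~\eqref{eq:key} holds for every finitely supported $F$ with $0\le F\le1$. Let $f$ be finitely supported. The case $p=2$ is contained in Corollary~\ref{cor:universal}.

For $p=1$, apply~\eqref{eq:key} to indicators of finite sets and integrate by~\eqref{eq:coarea}:
\begin{equation}\label{eq:p-one}
 \cN_{1,r}(f)\le C\,\frac rs\,\eta\,\cN_{1,s}(f).
\end{equation}
This is the assertion, because $\beta_1(\kappa)=1-\theta$.

For $1<p<2$ we use, as in~\cite[Proposition~4.1]{ABC}, the classical identity
\[
 \int_0^\infty|e^{ita}-e^{itb}|^2\,\frac{dt}{t^{1+p}}=c_p|a-b|^p,\qquad 0<c_p<\infty.
\]
The three functions $(1-\cos tf)/2$ and $(\sin tf)_\pm$ are finitely supported, take values in $[0,1]$, and have increments bounded by $t|Df|$. Applying~\eqref{eq:key} to each of them gives
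\[
 \int|D(e^{itf})|^2\,d\nu_r\le C\,\frac rs\int\min\bigl\{t^2|Df|^2,\eta t|Df|\bigr\}\,d\nu_s.
\]
Integrate against $t^{-1-p}\,dt$, and note that for $a\ge0$,
\[
 \int_0^\infty\min\{t^2a^2,\eta ta\}\,\frac{dt}{t^{1+p}}
 =\Bigl(\frac1{2-p}+\frac1{p-1}\Bigr)\eta^{2-p}a^p.
\]
We obtain $\cN_{p,r}(f)^p\le C(r/s)^{1-(2-p)\theta}\cN_{p,s}(f)^p$. Since $1-(2-p)\theta=p\beta_p(\kappa)$, the proof is complete.
\end{proof}

\section{Exponents at most one half}\label{sec:P}

We now show that, for $p\le2$ and $\alpha\le1/2$, property $\mathrm P(p,\alpha)$ already contains weak monotonicity. Throughout this section, either $\LB$ or $\wBE\kappa$ is assumed.

The following approximation lemma is a scalar inequality of metric Markov cotype. For $p>1$, its proof follows the martingale method of Mendel and Naor~\cite{MendelNaor}. For $p=1$ it smooths indicators nonlinearly; compare the work on cotype in $L_1$ in~\cite{CWX,OpenAI}.

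\begin{lemma}\label{lem:cotype}
Let $1\le p\le2$, $f\in\ell^p$, and let $s\ge1$ be an integer. There is $w\in\ell^p$ such that
\[
 \|f-w\|_p+\sqrt s\,\|\nabla_pw\|_p\le C\cN_{p,s}(f).
\]
\end{lemma}

\begin{proof}
Let $p>1$ and $w=s^{-1}\sum_{j=0}^{s-1}P^jf$. By~\eqref{eq:basic} and Lemma~\ref{lem:times}(i), the quantities $\|f-w\|_p$, $s\|Lw\|_p$ and $\cN_{p,s}(w)$ are all at most $C\cN_{p,s}(f)$. The martingale differences $\xi_j=w(X_j)-Pw(X_{j-1})$ satisfy
\[
 \sum_{j=1}^s\xi_j=w(X_s)-w(X_0)+\sum_{j=0}^{s-1}Lw(X_j).
\]
Burkholder's inequality~\cite{Burkholder} and concavity give
\[
 C_p\,\mathbb E^x\Bigl|\sum_{j=1}^s\xi_j\Bigr|^p\ge\mathbb E^x\Bigl(\sum_{j=1}^s\xi_j^2\Bigr)^{p/2}
 \ge s^{p/2-1}\sum_{j=1}^s\mathbb E^x|\xi_j|^p.
\]
Sum against $m(x)$. By stationarity, $\sqrt s\,\|\xi_1\|_p\le C\cN_{p,s}(f)$, where the norm refers to $\sum_xm(x)\mathbb P^x$. We conclude from $\|\nabla_pw\|_p\le\|\xi_1\|_p+\|Lw\|_p$.

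Let $p=1$ and $m(A)<\infty$. Put $F=3\cdot\1_A-1$, $v=U_sF$ and $w_A=\sigma(v)$. By~\eqref{eq:sigma2}, $\|\1_A-w_A\|_1\le\|F-v\|_2^2\le\cQ_s(F)$. By~\eqref{eq:sigma1} and $\zeta(v)\le|F-v|$,
\[
 \|\nabla_1w_A\|_1\le2\cE(v)+(2\cE(v))^{1/2}\|F-v\|_2\le4s^{-1/2}\cQ_s(F).
\]
As $\cQ_s(F)\simeq\cN_{1,s}(\1_A)$, this settles the case $f=\1_A$. For general $f$, take $w=\int_0^\infty(w_{\{f>t\}}-w_{\{f<-t\}})\,dt$ and use~\eqref{eq:coarea}.
\end{proof}

\begin{proposition}\label{prop:half}
Let $1\le p\le2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mathrm P(p,1/2)$ implies $\WM{p,1/2}$.
\item If $\mathrm P(p,\alpha)$ holds for some $\alpha<1/2$, then $\WM{p,0}$ holds.
\item If $\mathrm P(1,\alpha)$ holds for some $\alpha<1/2$, then $\WM{q,0}$ holds for all $1\le q<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) With $w$ from Lemma~\ref{lem:cotype} and $r\ge s$,
\[
 \cN_{p,r}(f)\le2\|f-w\|_p+C\sqrt r\,\|\nabla_pw\|_p\le C\sqrt{r/s}\,\cN_{p,s}(f).
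\]

(ii) The right-hand side in Lemma~\ref{lem:cotype} is at most $Cs^\alpha\|\nabla_pf\|_p$. Fixing $s$ large, we find for each $f\in\ell^p$ a function $w\in\ell^p$ with
\[
 \|\nabla_pw\|_p\le\tfrac12\|\nabla_pf\|_p,\qquad\|f-w\|_p\le C\|\nabla_pf\|_p.
\]
Iteration produces a sequence converging in $\ell^p$ to a function with zero gradient. Thus there is a constant function $a\in\ell^p$ with
\begin{equation}\label{eq:Poincare}
 \|f-a\|_p\le C\|\nabla_pf\|_p.
\end{equation}
By Lemma~\ref{lem:times}(i), $\cN_{p,r}(f)\le2\|f-a\|_p\le C\cN_{p,s}(f)$ for all $r,s\ge1$.

(iii) In~\eqref{eq:Poincare} with $p=1$, we have $a=0$ if $m(V)=\infty$, and we may take any median of $f$ otherwise. Given $f\in\ell^q$, choose $a$ by the same rule and apply this inequality to $|f-a|^{q-1}(f-a)$, for which the constant can be taken to be $0$. H\"older's inequality gives
\[
 \|f-a\|_q^q\le C\|f-a\|_q^{q-1}\|\nabla_qf\|_q.
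\]
So~\eqref{eq:Poincare} holds with exponent $q$, and we conclude as in (ii).
\end{proof}

\begin{remark}\label{rem:degenerate}
If $\CS$ and $\wBE\kappa$ hold with $\kappa>1$, then $\WM{p,0}$ holds for all $1\le p<\infty$. To see this, fix an integer $M\ge2$ and let $r=Ms$. Summing~\eqref{eq:resolvent-Holder} along geodesics bounds $|u(x)-u(y)|$ by $Cs^{(1-\kappa)/d_w}$ when $d(x,y)\le s^{1/d_w}$. Hence Lemma~\ref{lem:localization} applies with $\eta=1/M$ for $s\ge s_0(M)$. As in~\eqref{eq:p-one}, we get $\cN_{1,Ms}(f)\le C_1\cN_{1,s}(f)$ for these $s$, with $C_1$ independent of $M$. Taking $M\ge C_1^4$, iterating, and using Lemma~\ref{lem:times}(i) gives $\mathrm P(1,1/4)$. Now apply Proposition~\ref{prop:half}(iii).
\end{remark}

\section{Applications and examples}\label{sec:examples}

After an application to groups, we construct the graphs that prove optimality. All of them are birth and death chains on $\Z$.

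\subsection{Cayley graphs with a diffusive walk}

\begin{corollary}\label{cor:Cayley}
Let $P=(I+P_0)/2$, where $P_0$ is simple random walk on a Cayley graph of a finitely generated group. If $\mathbb E^e\,d(e,X_n)^2\le Cn$ for all $n\ge1$, then $\WM{p,1/2}$ holds for every $1\le p<\infty$.
\end{corollary}

\begin{proof}
Writing $g$ as a word in the generators gives $\|f-f(\cdot\,g)\|_p\le Cd(e,g)\|\nabla_pf\|_p$. For $p\le2$, it follows that
\[
 \cN_{p,n}(f)^p=\mathbb E^e\|f-f(\cdot\,X_n)\|_p^p\le Cn^{p/2}\|\nabla_pf\|_p^p.
\]
Apply Proposition~\ref{prop:half}(i). For $p>2$, use Corollary~\ref{cor:universal}.
\end{proof}

An example of exponential growth is the lamplighter group $\Z_2\wr\Z$ with its usual generators. There the word length of $X_n$ is at most a constant times the number of sites visited by the lamplighter, whose second moment is $O(n)$.

\subsection{Birth and death chains}

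Let $V=\Z$. We label the edge $\{k,k+1\}$ by $k$ and give it a conductance $c_k\ge1$. Given numbers $\tau_k\ge0$, called \emph{traps}, we choose the loops so that
\[
 m(k)=4(c_{k-1}+c_k)+\tau_k.
\]
Then $\pi(k,k)\ge3/4$, so $\LB$ holds. For a finite interval $I$ of edges, define its resistance and inner mass by
\[
 \cR(I):=\sum_{k\in I}c_k^{-1},\qquad M(I):=\sum_{k:\;k-1,\,k\in I}m(k).
\]
For an integer $\rho\ge1$, the \emph{$\rho$-blocks} are the intervals $\{i\rho,\dots,(i+1)\rho-1\}$, $i\in\Z$.

The gradient bound below combines two classical tools, the dual chain of Siegmund~\cite{Siegmund} and the variation diminishing property~\cite{Karlin}. We prove what we need of both.

\begin{lemma}\label{lem:gradient}
For bounded $g$, $k\in\Z$ and integers $n,\rho\ge1$,
\[
 |P^ng(k+1)-P^ng(k)|\le\frac{4\|g\|_\infty}{c_k}\,\max_I\Bigl(\frac1{\cR(I)}+\frac{M(I)}n\Bigr),
\]
where $I$ ranges over the $\rho$-block containing $k$ and its two neighbours.
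\end{lemma}

\begin{proof}
\emph{Step 1: duality.}
Let $\widehat P$ be the chain that moves from $k$ to $k+1$ with probability $c_k/m(k+1)$, moves to $k-1$ with probability $c_k/m(k)$, and otherwise stays at $k$. It is reversible for $\widehat m(k)=1/c_k$, with conductance $1/m(k)$ between $k-1$ and $k$. Its holding probabilities are at least $1/2$, so its spectrum lies in $[0,1]$. Let $q_n(k,l)=q_n(l,k)$ be the density of $\widehat P^n$ with respect to $\widehat m$.

Set $Jg(k)=c_k(g(k+1)-g(k))$. From
\begin{equation}\label{eq:current}
 Pg(k)-g(k)=\frac{Jg(k)-Jg(k-1)}{m(k)}
\end{equation}
we get $JP=\widehat PJ$. Consequently,
\begin{equation}\label{eq:duality}
 JP^ng(k)=\sum_lq_n(k,l)\bigl(g(l+1)-g(l)\bigr)=-\sum_l\xi_n(l)g(l),
\end{equation}
where $\xi_n(l):=q_n(k,l)-q_n(k,l-1)$.

\emph{Step 2: unimodality.}
Taking $g=\1_{\{l\}}$ in~\eqref{eq:duality} shows that $\xi_n(l)=c_k(\pi_n(k,l)-\pi_n(k+1,l))$. Hence $\xi_{n+1}(l)=\sum_j\xi_n(j)\pi(j,l)$. We claim that, for some $l_0$, one has $\xi_n\ge0$ on $(-\infty,l_0]$ and $\xi_n\le0$ on $(l_0,\infty)$. This is clear for $n=0$. If it holds for $n$, then $\xi_{n+1}\ge0$ to the left of $l_0$ and $\xi_{n+1}\le0$ to the right of $l_0+1$. Since $\pi(j,j)\ge1/2$,
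\[
 \xi_{n+1}(l_0)\ge\tfrac12\bigl(\xi_n(l_0)+\xi_n(l_0+1)\bigr)\ge\xi_{n+1}(l_0+1),
\]
so the claim holds for $n+1$. Thus $q_n$ is unimodal in each variable, and~\eqref{eq:duality} yields
\begin{equation}\label{eq:max}
 |JP^ng(k)|\le2\|g\|_\infty\max_lq_n(k,l).
\end{equation}

\emph{Step 3: the dual kernel.}
Let $j$ belong to a block $I$, and put $h=q_n(j,\cdot)$. Since $\sum_lh(l)\widehat m(l)=1$, we have $\min_Ih\le1/\cR(I)$. The bound $(1-\lambda)\lambda^{2n}\le\lambda^n/n$ on $[0,1]$ gives
\[
 \sum_l\frac{|h(l)-h(l-1)|^2}{m(l)}\le\frac{h(j)}n.
\]
By the Cauchy--Schwarz inequality, $h(j)\le\cR(I)^{-1}+(M(I)h(j)/n)^{1/2}$. Therefore
\begin{equation}\label{eq:diagonal}
 q_n(j,j)\le\frac2{\cR(I)}+\frac{M(I)}n.
\end{equation}

Now fix $l$ and let $j$ maximize $q_n(\cdot,l)$. Suppose that $j$ lies in one of the three blocks of the statement. Since $\widehat P^n$ is positive semidefinite,
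\[
 q_n(j,l)^2\le q_n(j,j)\,q_n(l,l)\le q_n(j,j)\,q_n(j,l).
\]
So $q_n(k,l)\le q_n(j,l)\le q_n(j,j)$, and~\eqref{eq:diagonal} applies. Otherwise, one of the two neighbouring blocks, say $I$, lies between $k$ and $j$. Unimodality gives $q_n(\cdot,l)\ge q_n(k,l)$ on $I$, whence $q_n(k,l)\le1/\cR(I)$. Insert these bounds in~\eqref{eq:max}.
\end{proof}

To disprove weak monotonicity, we shall find finite sets $A_i$ and integers $r_i\ge s_i$ with
\begin{equation}\label{eq:failure}
 \cQ_{r_i}(\1_{A_i})\ge c\,\frac{r_i}{s_i}\,\cQ_{s_i}(\1_{A_i})>0,\qquad \frac{r_i}{s_i}\to\infty.
\end{equation}
Since $\cN_{p,n}(\1_A)^p\simeq\cQ_n(\1_A)$, this excludes $\WM{p,\alpha}$ for all $1\le p<\infty$ and $\alpha<1/p$. The lower bounds come from the next lemma.

\begin{lemma}\label{lem:reservoirs}
Let $A\subset\Z$ be finite. If nonempty sets $W\subset A$ and $W'\subset A^c$ lie in a common interval of length $\ell$, then
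\[
 \cQ_r(\1_A)\ge\tfrac1{16}\min\{m(W),m(W'),r/\ell\}.
\]
\end{lemma}

\begin{proof}
Let $w=U_r\1_A$. If $|w-\1_A|\ge1/4$ on all of $W$, or on all of $W'$, use the first term in~\eqref{eq:Q}. Otherwise $w$ changes by at least $1/2$ along at most $\ell$ edges. Since $c_k\ge1$, this gives $\cE(w)\ge1/(4\ell)$.
\end{proof}

\subsection{Slowly varying weights}

\begin{proposition}\label{prop:slow}
There is a graph with controlled weights that satisfies $\wBE\kappa$ for all $d_w>2$ and $0<\kappa<d_w/2$, and on which $\WM{p,\alpha}$ fails for all $1\le p<\infty$ and $\alpha<1/p$.
\end{proposition}

\begin{proof}
Take no traps, and let $c_k=1$ for $k<0$. Let $h$ be the continuous $4$-periodic function that equals $0$ on $[0,1]$, equals $1$ on $[2,3]$, and is affine on $[1,2]$ and $[3,4]$. Divide the edges $k\ge0$ into consecutive stretches, the $i$-th one having $8\cdot2^i$ edges, $i\ge1$. At position $l=0,\dots,8\cdot2^i-1$ of the $i$-th stretch, let the conductance be $i^{h(l/2^i)}$. There $|\log c_{k+1}-\log c_k|\le2^{-i}\log i\le2^{-i/2}$, so the weights are controlled.

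Let $\rho=\lceil\sqrt n\,\rceil$. On stretches with $2^i>\rho^2$, the function $\log c_k$ is $\rho^{-1}$-Lipschitz. On all earlier edges, $1\le c_k\le1+2\log_2\rho$. Hence the conductances in three consecutive $\rho$-blocks differ by a factor of at most $C(1+\log n)$. Lemma~\ref{lem:gradient} gives
\[
 |P^ng(k+1)-P^ng(k)|\le C(1+\log n)\,n^{-1/2}\|g\|_\infty.
\]
Let $d_w>2$, $\kappa<d_w/2$ and $a=\min\{1,\kappa\}$. Then $\theta/a<1/2$. For $\|g\|_\infty\le1$, we obtain
\[
 |P^ng(x)-P^ng(y)|\le C\min\{1,d(x,y)n^{-\theta/a}\}\le C\min\{1,d(x,y)^an^{-\theta}\},
\]
which implies $\wBE\kappa$.

Now put $t=2^i$ and measure positions from the start of the $i$-th stretch. Let $A=[t,4t]$, $s=t^2$ and $r=it^2$. Test~\eqref{eq:Q} with the function that equals $1$ on $A$, vanishes outside $(0,5t)$, and is affine on $[0,t]$ and $[4t,5t]$. The conductances on these two intervals equal $1$, so $\cQ_s(\1_A)\le16t+2s/t=18t$. Lemma~\ref{lem:reservoirs}, with $W=[2t,3t]$ and $W'=[6t,7t]$, gives $\cQ_r(\1_A)\ge it/80$. This proves~\eqref{eq:failure}.
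\end{proof}

\subsection{Cantor weights and traps}

Fix $d_w\ge2$ and $0<\gamma<\kappa\le1$. Let $b=2^{1/\gamma}>2$ and
\[
 \cC:=\Bigl\{\Bigl\lfloor\sum_{i\in S}b^i\Bigr\rfloor:S\subset\mathbb N_0\text{ finite}\Bigr\},
 \qquad H(k,t):=\bigl(t+d(k,\cC)\bigr)^{1-\kappa}.
\]
Fix also a set of levels $\cJ\subset\mathbb N_0$, with $\cJ=\varnothing$ if $d_w=2$. We consider the chain
\begin{equation}\label{eq:family}
 c_k=H(k,1),\qquad
 \tau_k=\begin{cases}
 t^{d_w-1}H(k,t),&k\text{ an odd multiple of }t=2^j,\ j\in\cJ,\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
When $d_w=2$, it has controlled weights.

\begin{lemma}\label{lem:family}
The chain~\eqref{eq:family} satisfies $\wBE\kappa$. Moreover, for $t=2^j$ with $j\in\cJ$,
\begin{equation}\label{eq:tail}
 \mathbb P^x\bigl(d(x,X_n)\ge4t\bigr)\le Cn\,t^{-d_w},\qquad x\in\Z,\quad n\ge1.
\end{equation}
The constants do not depend on $\cJ$.
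\end{lemma}

\begin{proof}
Note that $H(l,t)\simeq H(k,t)$ when $|k-l|\le3t$. We first show that
\begin{equation}\label{eq:resistance}
 \cR(I)\simeq\frac\rho{H(k,\rho)}\qquad\text{for every interval $I\ni k$ of $\rho$ edges}.
\end{equation}
The lower bound is immediate, and so is the upper bound if $d(k,\cC)\ge2\rho$. For the remaining case, observe that the sums $\sum_{i\in S}b^i$ with prescribed $S\cap[N,\infty)$ form a cluster of diameter less than $b^N/(b-1)$. The left endpoints of distinct such clusters are at least $b^N$ apart, and each cluster consists of $2^{N-j}$ clusters of level $j\le N$. It follows that
\[
 \#\{l\in I:d(l,\cC)\le t\}\le Ct(\rho/t)^\gamma,\qquad1\le t\le8\rho.
\]
If $d(k,\cC)<2\rho$, a sum over dyadic $t\le8\rho$ gives $\cR(I)\le C\sum_tt^\kappa(\rho/t)^\gamma\le C\rho^\kappa$, because $\gamma<\kappa$. This proves~\eqref{eq:resistance}.

Let $\rho$ be the power of two with $\rho\le n^{1/d_w}<2\rho$. The inner vertices of a $\rho$-block $I\ni k$ include no multiple of $\rho$, and they include $\rho/(2t)$ odd multiples of each dyadic $t<\rho$. Since traps occur only when $d_w>2$, a geometric sum gives $M(I)\le C\rho^{d_w-1}H(k,\rho)$. By Lemma~\ref{lem:gradient}, for $\|g\|_\infty\le1$,
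\[
 |P^ng(k+1)-P^ng(k)|\le C\,\frac{H(k,\rho)}{\rho\,c_k}.
\]
If $1\le\ell=d(x,y)\le\rho$, we sum over the edges between $x$ and $y$ and use~\eqref{eq:resistance}:
\[
 |P^ng(x)-P^ng(y)|\le C\,\frac\ell\rho\,\frac{H(x,\rho)}{H(x,\ell)}\le C\Bigl(\frac\ell\rho\Bigr)^\kappa.
\]
For $\ell>\rho$ the trivial bound suffices. Thus $\wBE\kappa$ holds.

Finally, fix $x$. Let $\cR(z,y)$ be the resistance of the edges between $z$ and $y$, and put
\[
 \Phi(y):=\sum_{z\text{ strictly between }x\text{ and }y}m(z)\,\cR(z,y).
\]
By~\eqref{eq:current}, $P\Phi-\Phi=\1_{\Z\setminus\{x\}}$, so $\mathbb E^x\Phi(X_n)\le n$. If $d(x,y)\ge4t$, some odd multiple $z$ of $t$ lies strictly between $x$ and $y$ and satisfies $d(z,y)\ge2t$. Then~\eqref{eq:resistance} gives $\Phi(y)\ge\tau_z\cR(z,y)\ge ct^{d_w}$. Markov's inequality proves~\eqref{eq:tail}.
\end{proof}

\begin{proposition}\label{prop:Cantor}
In~\eqref{eq:family}, take $\cJ=\mathbb N_0$ if $d_w>2$. If $\mathrm P(p,\alpha)$ holds, then
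\begin{equation}\label{eq:lower}
 \alpha\ge\frac{d_w-\kappa+(p-1)\gamma}{p\,d_w}.
\end{equation}
The right-hand side tends to $\beta_p(\kappa)$ as $\gamma\uparrow\kappa$. For $d_w>2$, the chain satisfies $\CF$.
\end{proposition}

\begin{proof}
The last assertion follows from~\eqref{eq:tail}. Let $R=b^N$ with $N$ large, so that $R^\gamma=2^N$. Distinct sets $S$ give distinct points of $\cC$, since the corresponding sums differ by at least $1$. The set $\cC'$ of the first $2^N$ points of $\cC$ lies in $[0,R/(b-1)]$. The set $\cC''$ of the next $2^N$ points lies in $(R-1,2R]$. Define the finitely supported function
\[
 f(k):=\#\{l\in\cC':l<k\}-\#\{l\in\cC'':l<k\}.
\]
Then $0\le f\le R^\gamma$. Since $c_l=1$ on $\cC$, we have $\|\nabla_pf\|_p^p=4R^\gamma$.

Let $W$ be the middle third of $(R/(b-1),R-1)$, and let $W'=[-2R,-R]$. Then $f=R^\gamma$ on $W$ and $f=0$ on $W'$. Both sets have mass at least $cR^{d_w-\kappa}$. For $d_w=2$, this holds because $c_k\simeq R^{1-\kappa}$ on them. For $d_w>2$, it holds because each contains a trap with $t\simeq R$.

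By $\wBE\kappa$, there is an integer $n\simeq R^{d_w}$ such that the oscillation of $P^nf$ on $[-2R,R]$ is at most $R^\gamma/2$. Hence $|f-P^nf|\ge R^\gamma/4$ on all of $W$ or on all of $W'$. By~\eqref{eq:basic} and $\mathrm P(p,\alpha)$,
\[
 cR^{p\gamma+d_w-\kappa}\le\|f-P^nf\|_p^p\le\cN_{p,n}(f)^p\le CR^{p\alpha d_w+\gamma}.
\]
Letting $N\to\infty$ gives~\eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:gaps}
Let $d_w>2$, $\kappa=1$ and $1\le\omega(n)\to\infty$. For a suitable $\cJ$, the chain~\eqref{eq:family} satisfies~\eqref{eq:slack}, and $\WM{p,\alpha}$ fails for all $1\le p<\infty$ and $\alpha<1/p$.
\end{proposition}

\begin{proof}
Here $H\equiv1$. Fix $K\ge1$ such that the right-hand side of~\eqref{eq:tail} is at most $1/2$ when $t^{d_w}\ge Kn$. Choose integers $j_i\ge i$ with $j_{i+1}>j_i+i+1$, so large that
\[
 \omega(n)\ge2^i\qquad\text{whenever }Kn\ge2^{(j_i-i-1)d_w}.
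\]
Set $\cJ=\mathbb N_0\setminus\bigcup_{i\ge1}[j_i-i,j_i)$. Note that $j_i\in\cJ$ for every $i$.

Given $n$, let $j\ge0$ be minimal with $2^{jd_w}\ge Kn$. If $j\in\cJ$, use~\eqref{eq:tail} with $t=2^j$. Otherwise $j\in[j_i-i,j_i)$ for some $i$, and we use $t=2^{j_i}\le2^{i+j}\le\omega(n)2^j$. In both cases we obtain~\eqref{eq:slack}.

Now let $t=2^{j_i}$, and put
\[
 A=\{t\},\qquad r=\lceil t^{d_w}\rceil,\qquad s=\bigl\lceil t^2(2^{-i}t)^{d_w-2}\bigr\rceil.
\]
Then $r/s\simeq2^{i(d_w-2)}\to\infty$. Every trap in $(0,2t)\setminus\{t\}$ has level less than $j_i-i$, so
\[
 m\bigl((0,2t)\setminus\{t\}\bigr)\le16t+\sum_{0\le j<j_i-i}t\,2^{j(d_w-2)}\le Cs/t.
\]
Testing~\eqref{eq:Q} with $w(k)=(1-|k-t|/t)_+$ gives $\cQ_s(\1_A)\le Cs/t$. Lemma~\ref{lem:reservoirs}, with $W=\{t\}$ and $W'=\{3t\}$, gives $\cQ_r(\1_A)\ge cr/t$. This proves~\eqref{eq:failure}.
\end{proof}

\subsection{The optimal exponents}

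\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For sufficiency, it is enough to treat $\alpha=\alpha_*$. If $\kappa>d_w/2$, Theorem~\ref{thm:main}(b) gives $\mathrm P(1,1-\theta)$ with $1-\theta<1/2$, and Proposition~\ref{prop:half}(iii) applies. Let $\kappa\le d_w/2$. Corollary~\ref{cor:universal} covers $p\ge2$, as well as the last case in the definition of $\alpha_*$. The two remaining cases with $p<2$ follow from Theorem~\ref{thm:main}(a) and~(b), since $\beta_p(d_w/2)=1/2$.

For necessity, we may assume $\kappa\le d_w/2$. By~\cite[Theorem~8.1]{ABC} and its proof, the lazy simple random walk on $\Z$ fails $\mathrm P(p,\alpha)$ for all $\alpha<1/2$, and it satisfies
\[
 |P^ng(x)-P^ng(y)|\le C\min\{1,d(x,y)/\sqrt n\}\,\|g\|_\infty.
\]
Since $2\theta\le\min\{1,\kappa\}$, this implies $\wBE\kappa$. Hence $\alpha\ge1/2$ is necessary. If $d_w=2$ and $\kappa<1$, Lemma~\ref{lem:family} and Proposition~\ref{prop:Cantor} force $\alpha\ge\beta_p(\kappa)$. If $d_w>2$ and $\kappa<d_w/2$, Proposition~\ref{prop:slow} forces $\alpha\ge1/p$. All graphs used in this paragraph have controlled weights.
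\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (i) follows from Lemma~\ref{lem:family} and Proposition~\ref{prop:Cantor}, with $\gamma$ close to $\kappa$. Part (ii) follows from Lemma~\ref{lem:family} and Proposition~\ref{prop:gaps}, because $\wBE1$ implies $\wBE\kappa$ for $\kappa\le1$ and the same $d_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PWM}]
The implication holds for $\alpha\le1/2$ by Proposition~\ref{prop:half}, and for $\alpha\ge1/p$ by Corollary~\ref{cor:universal}. Let $1/2<\alpha<1/p$, and choose $d_w>2$ so close to $2$ that $\beta_p(1)\le\alpha$. The graph of Proposition~\ref{prop:slow} satisfies $\wBE1$ with this $d_w$. By the first line of~\eqref{eq:ABC}, it satisfies $\mathrm P(p,\alpha)$. It does not satisfy $\WM{p,\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
P.~Alonso Ruiz, F.~Baudoin and L.~Chen,
\emph{Weak monotonicity, Critical exponents, and Gagliardo--Nirenberg inequalities on weighted graphs},
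arXiv:2611.34017 (2026).

\bibitem{BesovI}
P.~Alonso Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam and A.~Teplyaev,
\emph{Besov class via heat semigroup on Dirichlet spaces I: Sobolev type inequalities},
J. Funct. Anal. 278 (2020), 108459.

\bibitem{BesovIII}
P.~Alonso Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam and A.~Teplyaev,
\emph{Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates},
Calc. Var. Partial Differential Equations 60 (2021), Paper No.~170.

\bibitem{AndresBarlow}
S.~Andres and M.~T.~Barlow,
\emph{Energy inequalities for cutoff functions and some applications},
J. Reine Angew. Math. 699 (2015), 183--215.

\bibitem{BCLS}
D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste,
\emph{Sobolev inequalities in disguise},
Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem{BarlowBass}
M.~T.~Barlow and R.~F.~Bass,
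\emph{Stability of parabolic Harnack inequalities},
Trans. Amer. Math. Soc. 356 (2004), 1501--1533.

\bibitem{BPY}
F.~Baudoin, A.~Pinamonti and M.~Yang,
\emph{Macroscopic Poincar\'e inequalities and weak-type characterizations of $p$-energy forms},
arXiv:2610.29789 (2026).

\bibitem{Burkholder}
D.~L.~Burkholder,
\emph{Distribution function inequalities for martingales},
Ann. Probab. 1 (1973), 19--42.

\bibitem{CWX}
Q.~Cheng, Y.~Wang and B.~Xiang,
\emph{Sharp metric cotype inequalities for $L_1$ via nonlinear cut smoothing},
arXiv:2609.08749 (2026).

\bibitem{Karlin}
S.~Karlin,
\emph{Total Positivity}, Vol.~I,
Stanford University Press, 1968.

\bibitem{MendelNaor}
M.~Mendel and A.~Naor,
\emph{Nonlinear spectral calculus and super-expanders},
Publ. Math. Inst. Hautes \'Etudes Sci. 119 (2014), 1--95.

\bibitem{NPSS}
A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield,
\emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces},
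Duke Math. J. 134 (2006), 165--197.

\bibitem{OpenAI}
OpenAI,
\emph{Metric Markov cotype two of $\ell_1$},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Siegmund}
D.~Siegmund,
\emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes},
Ann. Probab. 4 (1976), 914--924.

\end{thebibliography}

\end{document}
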